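\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ner}{Ner}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sym}{Sym}

\title{Algebraic versus Topological Postnikov Invariants\\ of Crossed Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

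\begin{document}
\maketitle

\begin{abstract}
We determine, in every positive degree, the optimal exponents for the kernel and the cokernel of the map of Bullejos, Faro and Garc\'{\i}a-Mu\~noz from the cotriple cohomology of a crossed complex to the singular cohomology of its classifying space. Each exponent is either infinite or an explicit number $\lcm(1,\dots,i)$. We also find the exact range in which a crossed complex is determined by its classifying space.
\end{abstract}

\section{Introduction}

The homotopy type of a connected space is recorded by its homotopy groups and its Postnikov invariants, the cohomology classes that say how each stage of the Postnikov tower sits over the previous one. A crossed complex $\cC$ has two such series of classes. The algebraic ones come from its own tower, and the topological ones from the tower of its classifying space $B\cC$. Bullejos, Faro and Garc\'{\i}a-Mu\~noz \cite{BFG} placed the algebraic invariants in the second cohomology of a cotriple $\GG_n$ on the category of $n$-crossed complexes. Their main theorem gives, for an $n$-crossed complex $\cC$ and a $\pi_1\cC$-module $A$, natural maps
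$$\theta^m:H^m_{\GG_n}(\cC,\widetilde A_n)\longrightarrow H^{n+m}(B\cC,A),$$
and $\theta^2$ carries algebraic invariants to topological ones. The theorem gives no information on the kernel or the image.

The aim of this paper is to measure both. We take the $(n-1)$-truncation of $\cC$ to be free, since otherwise the cotriple cohomology is not a homotopy invariant (Note \ref{note}). This holds for the Postnikov sections of any free crossed complex, in particular for those of the fundamental crossed complex of a space. Fix $2\le r\le n$ and $m\ge1$, put $k=n+m$, and consider those $\cC$ with $\pi_j\cC=0$ for $1<j<r$. For $r=2$ this is no condition. Call $\cC$ \emph{split} if $B\cC\to B\pi_1\cC$ has a homotopy section, and write
$$e(d)=\lcm\bigl(1,2,\dots,\lfloor d/2\rfloor+1\bigr),\qquad d\ge0 .$$
Our main result, Theorem \ref{main}, gives the least positive integer that annihilates each of the following groups for all such $\cC$ and all $A$:
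$$
\begin{array}{l|ccc}
 & k<2r & k=2r & k>2r\\ \hline
\ker\theta^m & e(k-r-1)& e(k-r-1)&\infty\\
\ker\theta^m,\ \cC\text{ split} & e(k-r-1)& e(k-r-1)& e(k-r-1)\\
\coker\theta^m,\ \cC\text{ split or arbitrary} & e(k-r)&\infty&\infty
\end{array}
$$
For every $r,n,m$, each entry, finite or not, is the order of an element in some example.

The same methods decide when $B\cC$ determines $\cC$ up to weak equivalence (Theorems \ref{rigid} and \ref{nonrigid}). It always does for $3$-types, whereas one $4$-type is the classifying space of infinitely many inequivalent crossed complexes. In particular $B$ does not induce an equivalence onto the homotopy category of the spaces it models, contrary to a statement in \cite[\S4.2]{BFG}. The construction of $\theta^m$ does not depend on that statement.

The upper bounds come from the logarithm of a group ring, whose truncation at order $i$ becomes integral after multiplication by $\lcm(1,\dots,i)$. A logarithm needs an origin in the universal cover of $B\cC$. A section provides one. Without a section we use all origins at once, and this works exactly up to degree $2r$. The lower bounds come from the Mac Lane homology of the integers.

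Earlier work on which spaces arise from crossed complexes includes \cite{BH91,Ara}, and Strong \cite{St} studies the left adjoint of the nerve. Cotriples different from $\GG_n$ are compared with singular or Andr\'e--Quillen (co)homology in \cite{CELP,Pa,BP}. Closest to our argument is the work on the chains of an Eilenberg--Mac Lane space as a functor of its homotopy group. Smith \cite{Sm} studied their equivariant $k$-invariants, and Solomadin and Touz\'e \cite{ST} proved that they are formal over $\Q$. The filtration of these chains by powers of the augmentation ideal is used in \cite{Br}, and its rational splitting by the logarithm is classical. The contribution here is the integral bounds, their extension to the case without a section, and their optimality.

The paper is arranged as follows. Section \ref{chains} reviews the passage from crossed complexes to chain complexes. Section \ref{log} studies the chains of the classifying space and contains the two constructions with the logarithm. Section \ref{comp} is the main section. There we identify $\theta^m$, construct the examples, prove the main theorem and apply the results to classifying spaces. An appendix collects the facts on Mac Lane homology that we cite and derives from them the basic class in the kernel.

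\section{Crossed complexes and chain complexes}\label{chains}

The material of this section is essentially due to Whitehead \cite{Wh} and to Brown and Higgins \cite{BH90,BH91}. We work with reduced crossed complexes
$$\cC:\quad\cdots\to C_3\to C_2\xrightarrow{\ \delta\ }G,\qquad \pi=\pi_1\cC=\coker\delta ;$$
see Note \ref{note} for the general case. An $n$-crossed complex is one that is trivial above dimension $n$.

Simplicial $\pi$-modules are identified with their normalized chain complexes. We write $[Y,Y']$ for morphisms in the derived category of $\pi$-modules, $A[k]$ for the module $A$ placed in degree $k$, and $\Ext^k(Y,A)=[Y,A[k]]$. We often use that $[Y,Y']=0$ if the homology of $Y$ lies in degrees $>s$ and that of $Y'$ in degrees $\le s$.

\begin{definition}
An $n$-crossed complex, $n\ge2$, is \emph{almost free} if its $(n-1)$-truncation is a free crossed complex. A non-negative complex $D$ of $\pi$-modules with a given isomorphism $H_0D\cong\Z$ is \emph{admissible} if $H_1D=0$.
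\end{definition}

Let $G$ be free, with augmentation ideal $I_G$, and put $R=\delta(C_2)$. The chain complex $D(\cC)$ has
$$D_0=\Z\pi,\qquad D_1=\Z\pi\otimes_{\Z G}I_G,\qquad D_2=C_2^{\rm ab},\qquad D_j=C_j\quad(j\ge3).$$
The module $D_1$ is free on the elements $dg=1\otimes(g-1)$, with $g$ in a basis of $G$, and $0\to R^{\rm ab}\to D_1\to D_0\to\Z\to0$ is exact. Since $R$ is free, the central extension $C_2\to R$ splits. Hence
\begin{equation}\label{ab}
0\to\ker\delta\to C_2^{\rm ab}\to R^{\rm ab}\to0\ \text{ is exact, and }\ C_2=C_2^{\rm ab}\times_{R^{\rm ab}}R .
\end{equation}
So $D(\cC)$ is admissible, and $H_jD(\cC)=\pi_j\cC$ for $j\ge2$. If $C_2$ is a free crossed module, $D_2$ is a free module.

\begin{lemma}\label{realize}
{\rm(1)} Every admissible $D$ is quasi-isomorphic to $D(\cF)$ for a free crossed complex $\cF$. If $H_jD=0$ for $j>n$, where $n\ge2$, it is also quasi-isomorphic to $D(\cC)$ for an almost free $n$-crossed complex $\cC$.

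{\rm(2)} Free crossed complexes $\cF,\cF'$ are weakly equivalent if and only if, for some identification of their fundamental groups, $D(\cF)\cong D(\cF')$ in the derived category.
\end{lemma}

\begin{proof}
(1) Start with the free crossed module on a presentation of $\pi$. As $H_1D=0$, its chain complex maps to $D$ over $\Z$. Extend this map to a quasi-isomorphism by adjoining free generators in degrees $\ge2$, those of degree $2$ being cycles. The latter are realized by trivial relators. By \eqref{ab} the $2$-cycles are the elements of $\ker\delta$, so the remaining generators define a free crossed complex $\cF$. For $\cC$ take its Postnikov section $P_n\cF$.

(2) Free crossed complexes are cofibrant and all crossed complexes are fibrant. So a weak equivalence is represented by a single morphism, which $D$ takes to a quasi-isomorphism. Conversely, after a change of sign and a homotopy, an isomorphism is represented by a chain map $f$ with $f_0=1$. For a basis element $g$ of $G$, choose $g'\in G'$ with the same image in $\pi$. Then $f_1(dg)-dg'=d\rho$ for some $\rho\in R'$, and $g\mapsto\rho g'$ defines a homomorphism $G\to G'$ inducing $f_1$. By \eqref{ab}, this homomorphism and the $f_j$, $j\ge2$, define a morphism $\cF\to\cF'$ inducing $f$. It is a weak equivalence.
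\end{proof}

Given an admissible $D$, let $E$ be the corresponding simplicial module and $\eps:E\to\Z$ its augmentation. Put
$$V=\ker\eps,\qquad T=\eps^{-1}(1).$$
The simplicial $\pi$-set $T$ is a torsor under $V$. It is therefore a simply connected Kan complex with $\pi_jT=H_jD$ for $j\ge2$. The inclusion $T\subset E$ extends linearly to
$$c:\Z[T]\longrightarrow E .$$
A quasi-isomorphism over $\Z$ of admissible complexes induces a weak equivalence of the sets $T$, compatible with $c$.

Let $X=\Ner\cC$, so that $B\cC=|X|$, and let $\widetilde X$ be its universal cover. The chain complex of the fundamental crossed complex $\Pi X$ is the normalized complex $C_*\widetilde X$. Thus the counit $\Pi X\to\cC$ induces a chain map $C_*\widetilde X\to D(\cC)$.

\begin{lemma}\label{model}
For $D=D(\cC)$, this chain map is the composite of $c$ with the map induced by an equivariant weak equivalence $\widetilde X\to T$. Hence $B\cC$ has the homotopy type of the Borel construction of $T$, and $H^k(B\cC,A)=\Ext^k(\Z[T],A)$.
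\end{lemma}

\begin{proof}
The chain map corresponds to a simplicial map $\Z[\widetilde X]\to E$ over $\Z$, which therefore sends $\widetilde X$ into $T$. On $\pi_j$, $j\ge2$, it takes a simplex $\Pi\Delta[j]\to\cC$ with trivial boundary to the class of its value on the top cell. This is the standard isomorphism $\pi_jX\cong\pi_j\cC$ of \cite{BH91}.
\end{proof}

Let $\tau\in[\Z,V[1]]$ be the class of $0\to V\to E\to\Z\to0$. Then \emph{$\cC$ is split if and only if $\tau=0$}. Indeed, a section gives a morphism $\Z\to C_*\widetilde X\to E$ inducing the identity on $H_0$. Conversely, if $\tau=0$ we may take $E=\Z\oplus V$, and then $T$ has a fixed point.

\section{The chains of the classifying space}\label{log}

In this section $D$ is admissible, and $H_jD=0$ for $0<j<r$, where $r\ge2$. Replacing $D$ by a resolution, we assume that its terms are free abelian groups. Tensor products of simplicial modules are taken degreewise.

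Let $I$ be the augmentation ideal of the simplicial group ring $\Z[V]$. In each degree $\Z[T]$ is a free $\Z[V]$-module of rank one. Put $J^j=I^j\,\Z[T]$. Since $V$ is degreewise free, $J^j/J^{j+1}\cong I^j/I^{j+1}\cong\Sym^jV$. The cases $j=0,1$ give an exact sequence
\begin{equation}\label{ses}
0\to J^2\to\Z[T]\xrightarrow{\ c\ }E\to0 .
\end{equation}

\begin{lemma}\label{conn}
For $j\ge1$, the homology of $I^j$ and of $J^j$ lies in degrees $\ge r+2j-2$.
\end{lemma}

\begin{proof}
We may forget the action of $\pi$. A vertex of $T$ then identifies $J^j$ with $I^j$. Now $V$ is homotopy equivalent to $U[2]$, with $U$ a complex of free abelian groups in degrees $\ge r-2$. The d\'ecalage isomorphism $H_s\Sym^j(U[2])\cong H_{s-2j}\Gamma^jU$ \cite[I.4.3.2]{Il}, where $\Gamma^j$ is the divided power, gives $H_s\Sym^jV=0$ for $s<r+2j-2$. This estimate goes back to \cite{DP}.

Quillen's convergence theorem \cite[Theorem 6.12]{Qu} says that if a simplicial ideal $I$ in a simplicial commutative ring $K$ is degreewise quasi-regular and $H_0I=0$, then $H_s(I^l)=0$ for $s<l$. Quasi-regular means that $I/I^2$ is flat over $K/I$ and that $\mathrm{Tor}^K_*(K/I,K/I)$ is the exterior algebra on $I/I^2$. This holds for the augmentation ideal of a free abelian group, and $H_0I=0$ because $V$ is connected. For $s<r+2j-2$, descending induction on $l\ge j$ now gives $H_s(I^l)=0$.
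\end{proof}

Fix $i\ge1$ and put $L=\lcm(1,\dots,i)$. For a simplex $v$ of $V$ let $\xi_v=[v]-1\in I$, and define
$$\ell(v)=\sum_{j=1}^i(-1)^{j-1}\frac Lj\,\xi_v^{\,j}\ \in I/I^{i+1}.$$
The ring $\Z[V]/I^{i+1}$ is torsion free, and in its rationalization $\ell(v)=L\log[v]$. Hence $\ell$ is additive, so it is a map of simplicial $\pi$-modules. Moreover, modulo $I^{i+1}$,
\begin{equation}\label{product}
L\xi_v-\ell(v)=\xi_v\zeta_v,\qquad\text{where }\ \zeta_v=\sum_{j=2}^i(-1)^j\frac Lj\,\xi_v^{\,j-1}\in I .
\end{equation}

Our first use of $\ell$ needs no hypothesis on $\tau$.

\begin{proposition}\label{stable}
Let $r\le s<2r$, and let $Y$ have homology in degrees $\le s$. Then $e(s-r)$ annihilates $[J^2,Y]$.
\end{proposition}

\begin{proof}
Take $i=\lfloor(s-r)/2\rfloor+1$, so that $L=e(s-r)$ and $r+2i>s$. Consider the equivariant simplicial maps
$$\Z[T]\otimes\Z[T]\xrightarrow{\ \psi\ }I\otimes I\otimes\Z[T]\xrightarrow{\ \mu\ }J^2/J^{i+1},$$
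where $\psi([o]\otimes[u])=\xi_{u-o}\otimes\zeta_{u-o}\otimes[o]$ and $\mu$ is multiplication. By \eqref{product},
$$\mu\psi([o]\otimes[u])=L([u]-[o])-\ell(u-o)\,[o].$$
If $b=\sum n_a[u_a]$ lies in $J^2$, then $\sum n_a=0$ and $\sum n_au_a=0$. As $\ell$ is additive, $\mu\psi([o]\otimes b)=Lb$. Thus
\begin{equation}\label{key}
\mu\psi=L\cdot{\rm pr}\circ(\eps\otimes1)\quad\text{on }\ \Z[T]\otimes J^2,
\end{equation}
where $\eps$ is the augmentation of $\Z[T]$ and ${\rm pr}:J^2\to J^2/J^{i+1}$ is the projection.

Let $z\in[J^2,Y]$. By Lemma \ref{conn}, $[J^{i+1},Y]=0$, so $z=\bar z\circ{\rm pr}$ for some $\bar z$. By the K\"unneth theorem, the homology of $I\otimes I\otimes\Z[T]$ lies in degrees $\ge2r>s$. Hence $\bar z\mu=0$, and \eqref{key} gives $Lz\circ(\eps\otimes1)=0$. The map $\eps\otimes1$ is surjective with kernel $J^1\otimes J^2$, so $Lz$ factors through $(J^1\otimes J^2)[1]$. The homology of this complex also lies in degrees $>s$. Therefore $Lz=0$.
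\end{proof}

Our second use of $\ell$ needs no bound on the degree.

\begin{proposition}\label{section}
Suppose $t\tau=0$ for an integer $t\ge1$. After replacing $D$ by a quasi-isomorphic complex, there is a map of simplicial $\pi$-modules $\lambda:E\to\Z[T]/J^{i+1}$ with $\bar c\lambda=t^{2i}L$, where $\bar c$ is induced by $c$. If $t=1$, then $T$ has a fixed vertex $w$, and $\lambda(w+v)=(L+\ell(v))[w]$ for $v\in V$.
\end{proposition}

\begin{proof}
Let $\alpha:Q\to\Z$ be a free resolution. Since $t\tau=0$, some chain map $f:Q\to D$ induces multiplication by $t$ on $H_0$. Replace $D$ by the mapping cone of $(f,-\alpha):Q\to D\oplus\Z$. Then $E$ has an invariant vertex $w$ with $\eps(w)=t$. We write $w$ also for its degeneracies.

In $\Q\otimes\Z[V]/I^{i+1}$ put $[v]^{1/t}=\sum_{j=0}^i\binom{1/t}{j}\xi_v^{\,j}$. This takes sums in $V$ to products, and $[tv]^{1/t}=[v]$. So in each degree the element
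$$o=[w-tu]^{1/t}\,[u]\ \in\ \Q\otimes\Z[T]/J^{i+1}$$
does not depend on the simplex $u$ of $T$. It is therefore invariant and compatible with the simplicial operators. Also $\bar c(o)=u+(w-tu)/t=w/t$.

For $j\ge1$ the number $t^{2j-1}\binom{1/t}{j}$ is an integer. At a prime $p\nmid t$ this holds because $1/t$ is a $p$-adic integer. At $p\mid t$ it holds because the denominator of $\binom{1/t}{j}$ divides $t^jj!$ and $v_p(j!)\le j-1$. Hence $t^{2i-1}o$ is integral, and we may define
$$\lambda(b)=\bigl(tL\,\eps(b)+\ell(tb-\eps(b)w)\bigr)\cdot t^{2i-1}o .$$
This map is additive, simplicial and equivariant, and
$$\bar c\lambda(b)=t^{2i-1}\bigl(L\eps(b)w+L(tb-\eps(b)w)\bigr)=t^{2i}Lb .$$
If $t=1$ then $o=[w]$, which gives the last assertion.
\end{proof}

\section{The comparison of the invariants}\label{comp}

\subsection{The cotriple cohomology}

\begin{proposition}\label{ident}
Let $\cC$ be an almost free $n$-crossed complex and $D=D(\cC)$. For $m\ge1$ there are natural isomorphisms
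$$H^m_{\GG_n}(\cC,\widetilde A_n)\cong\Ext^m_{\Z\pi}(D_n,A)\cong\Ext^{n+m}(D,A),$$
under which $\theta^m$ is, up to sign, $c^*:\Ext^{n+m}(E,A)\to\Ext^{n+m}(\Z[T],A)$.
\end{proposition}

\begin{proof}
The cotriple $\GG_n$ keeps the $(n-1)$-truncation. It replaces $C_n$ by the free $\pi$-module on the set $C_n$ if $n\ge3$, and by the free crossed $G$-module on $C_2\to G$ if $n=2$. Let $Q$ be the simplicial module $D_n(\GG_n^\bullet\cC)$, which is degreewise free. By the definition of $\widetilde A_n$, the cotriple cochain complex is $\Hom_\pi(Q,A)$.

For $n\ge3$, $Q$ is the standard free resolution of $D_n$. For $n=2$, the top groups of $\GG_2^\bullet\cC$ form a simplicial resolution of $C_2$, and all have the same image $R$ in $G$. The kernels of their boundaries therefore resolve $\ker\delta$, and by \eqref{ab} $Q$ resolves $D_2$. This gives the first isomorphism. The kernel of $D\to D_n[n]$ is a complex of free modules in degrees $<n$, so its $\Ext^j$ vanishes for $j\ge n$. This gives the second.

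In \cite[\S4.3]{BFG}, the class of a cocycle $f:\GG_n^\bullet\cC\to K(\widetilde A_n,m)$ is sent to the class of $\mathfrak W_n(f)\circ\sigma$. Here $\mathfrak W_n=\overline W_1\cdots\overline W_n$, and $\sigma:X\to\mathfrak W_n\GG_n^\bullet\cC$, the adjoint of the morphism called $\boldsymbol\eta$ there, is a section of the augmentation. On a simplicial $\pi$-module $Q'$ placed in dimension $n$, the functor $\mathfrak W_n$ gives the Borel construction of the $n$-fold classifying complex of $Q'$. Maps from $X$ to this over $\Ner\pi$ are chain maps $C_*\widetilde X\to Q'[n]$. So $\sigma$ yields a chain map $u:C_*\widetilde X\to Q[n]$. Since $\sigma$ is a section, $u$ lifts $C_*\widetilde X\to D\to D_n[n]$. The cocycle $f$ factors through $Q$, and $\theta^m[f]=[fu]$ up to the sign convention for shifts. As $Q\to D_n$ is a quasi-isomorphism, Lemma \ref{model} completes the proof.
\end{proof}

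\begin{corollary}\label{les}
For $m\ge1$ and $k=n+m$ there is an exact sequence
$$\Ext^{k-1}(J^2,A)\to H^m_{\GG_n}(\cC,\widetilde A_n)\xrightarrow{\theta^m}H^k(B\cC,A)\to\Ext^k(J^2,A)\to H^{m+1}_{\GG_n}(\cC,\widetilde A_n).$$
\end{corollary}

\begin{proof}
Apply $\Ext^*(-,A)$ to \eqref{ses}.
\end{proof}

\begin{note}\label{note}
The proof of Proposition \ref{ident} applies equally over a groupoid. Both sides of $\theta^m$ are then products over the components, and each factor can be computed at one object. So nothing is lost by considering reduced complexes.

Almost freeness, however, cannot be omitted. For $n\ge3$, take base group $\pi$ and $C_n=C_{n-1}=M$ with the identity as boundary, all other terms being trivial. The cotriple cohomology is still $\Ext^m_{\Z\pi}(M,A)$. The inclusion of the subcomplex with $M=0$ is a weak equivalence, so $\theta^m=0$ by naturality.
\end{note}

\subsection{Classes in the kernel and in the cokernel}

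Let $V$ be a complex of $\pi$-modules in degrees $\ge r$, and take $D=\Z\oplus V$. Then $c$ is the sum of the identity of $\Z$ and a map $c_V:I(V)\to V$, natural in $V$, where $I(V)$ is the augmentation ideal of $\Z[V]$. Write $\Ker^k(V,A)$ and $\Cok^k(V,A)$ for the kernel and cokernel of
$$c_V^*:\Ext^k(V,A)\to\Ext^k(I(V),A).$$
They are also the kernel and cokernel of $c^*$.

\begin{proposition}\label{kerex}
For $k>r\ge2$ there are a group $\pi$ and $\pi$-modules $M,A$, with $M$ free abelian, such that $\Ker^k(M[r],A)$ has an element of order $e(k-r-1)$.
\end{proposition}

\begin{proof}
A prime power $q>1$ divides $e(k-r-1)$ exactly when $d=k-r-(2q-1)$ is non-negative. For such a $q$, Proposition \ref{universal} gives a module $M_q=\Z^a$ over $GL_a(\Z)$ and an element of order $q$ in $\Ker^{k-d}(M_q[r],M_q/q)$. Over $\pi_q=GL_a(\Z)\times\Z^d$, take its cross product with a generator of $H^d(\Z^d,\Z)$. This is an element $x_q\in\Ker^k(M_q[r],M_q/q)$. It has order $q$, since the cross product with that generator is split injective.

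Put $\pi=\prod_q\pi_q$, $M=\bigoplus_qM_q$, $A=\bigoplus_qM_q/q$ and $x=\bigoplus_qx_q$. By naturality of $c$, the class $x$ lies in $\Ker^k(M[r],A)$. Restriction to the factors shows that its order is the least common multiple of the $q$.
\end{proof}

\begin{proposition}\label{cokex}
For $r<k<2r$ there are a group $\pi'$ and $\pi'$-modules $M',A$ such that $\Cok^k(M'[r],A)$ has an element of order $e(k-r)$.
\end{proposition}

\begin{proof}
We first find such an element for a complex with two homology modules, and then replace that complex by a single module.

By Proposition \ref{kerex} there is $x:M[r]\to A[k+1]$ of order $e(k-r)$ with $xc_{M[r]}=0$. Resolving its fibre, we represent $x$ by an exact sequence
$$0\to A'\xrightarrow{\ u\ }V\to M[r]\to0,\qquad A'\simeq A[k],$$
of complexes in degrees $\ge r$ whose terms are free abelian. Let $F$ be the kernel of the surjection $I(V)\to I(M[r])$. Then $c_V$ restricts to $c_F:F\to A'$. The connecting morphism $I(M[r])\to F[1]$ followed by $c_F[1]$ is $xc_{M[r]}=0$. So $c_F$ extends to some $y\in[I(V),A']=\Ext^k(I(V),A)$.

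Suppose that $\nu y=zc_V$, with $\nu\in\Z$ and $z\in[V,A']$. Restricting to $I(A')\subset F$ gives $\nu c_{A'}=zuc_{A'}$. By the Hurewicz theorem $c_{A'}$ is an isomorphism on $H_k$, so $\nu=zu$ in $[A',A']=\Hom_\pi(A,A)$. Since $u[1]x=0$, we get $\nu x=0$. On the other hand $e(k-r)$ annihilates $\Cok^k(V,A)$, by \eqref{ses} and Proposition \ref{stable}. So $y$ has order $e(k-r)$ in this group.

Now let $d=k+2$, $\Lambda=\Z^d$ and $\pi'=\pi\times\Lambda$, with $\Lambda$ acting trivially on $V$ and $A$. As $\pi$ is a retract of $\pi'$, the order of $y$ in the cokernel is the same over $\pi'$. Let $S$ be the free abelian group of integer-valued polynomials on $\Lambda$, on which $\Lambda$ acts by translation. In one variable the difference operator is surjective, with kernel the constants. Taking the tensor product over the $d$ variables gives a $\Z$-split exact sequence
$$0\to\Z\to S^0\to\cdots\to S^d\to0,$$
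where each $S^j$ is a finite sum of copies of $S$. It also gives $S\otimes^{\mathbf L}_{\Z\Lambda}\Z\simeq\Z[d]$. Hence, for every $\pi$-module $W$,
\begin{equation}\label{negl}
\Ext^j_{\Z\pi'}(W\otimes S,A)=\Ext^{j-d}_{\Z\pi}(W,A)=0\qquad(j\le k+1).
\end{equation}

Place $S^j$ in degree $-j$. Let $V'$ be the subcomplex of the total complex of $V\otimes S^\bullet$ formed by the terms of degree $>r$ and the module $M'$ of cycles of degree $r$. Then $V\to V'$ is a quasi-isomorphism. For $l>r$ we have $V'_l=W_l\otimes S$, where the $\pi$-module $W_l$ is free abelian. By \eqref{negl}, $\Ext^{k+1}(V'/M'[r],A)=0$, so
\begin{equation}\label{onto}
\Ext^k(V',A)\to\Ext^k(M'[r],A)\quad\text{is surjective.}
\end{equation}

Let $V'_{\le l}$ be the subcomplex of terms of degree $\le l$. For $l>r$, the simplicial group $V'_{\le l}$ fibres over $K(V'_l,l)$ with $(r-1)$-connected fibre $V'_{\le l-1}$. For $s\le k$ there are equivariant isomorphisms
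$$H_s\bigl(I(V'_{\le l})/I(V'_{\le l-1})\bigr)\cong\widetilde H_sK(V'_l,l)\cong\widetilde H_sK(\Z,l)\otimes W_l\otimes S .$$
The first follows from the Serre spectral sequence, because $s<r+l$. The second holds because, for $s<2l$, the functor $\widetilde H_sK(-,l)$ on free abelian groups is additive and preserves filtered colimits. By \eqref{negl}, each of these quotients has $\Ext^k(-,A)=0$. So has $I(V')/I(V'_{\le k})$, which vanishes in degrees $\le k$. Thus $\Ext^k(I(V')/I(M'[r]),A)=0$, and
\begin{equation}\label{into}
\Ext^k(I(V'),A)\to\Ext^k(I(M'[r]),A)\quad\text{is injective.}
\end{equation}
By \eqref{onto} and \eqref{into}, $\Cok^k(V,A)\cong\Cok^k(V',A)$ injects into $\Cok^k(M'[r],A)$.
\end{proof}

\begin{proposition}\label{infinite}
For $k>2r$ there is an admissible $D$, with homology in degrees $0$ and $r$ only, such that the kernel of $c^*$ on $\Ext^k(D,\Z)$ has an element of infinite order. For $k\ge2r$ the same holds for the cokernel, and one may take $\tau=0$.
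\end{proposition}

\begin{proof}
For the kernel let $\pi=\Z^{k-r}$, and note that $k-r\ge r+1$. Let $\omega\in H^{k-r}(\pi,\Z)$ be the product of all the coordinate classes, and $\omega'$ the product of the first $r+1$. Let $D'$ be the fibre of $\omega':\Z\to\Z[r+1]$ and put $D=D'\oplus\Z[r]$. The class
$$x:\ D\xrightarrow{\ \rm pr\ }\Z[r]\xrightarrow{\ \omega\ }\Z[k]$$
has infinite order, because ${\rm pr}$ is a split epimorphism. Up to sign, $xc$ is the cup product of ${\rm pr}\circ c$ with the pullback of $\omega$ to the Borel construction of $T$. The pullback of $\omega'$ is $\omega'\eps c=0$, and $\omega$ is a multiple of $\omega'$. So $xc=0$.

For the cokernel let $\pi=\Z^{k-2r}$ and $D=\Z\oplus\Z^2[r]$, with trivial action. Then $\Ext^k(D,\Z)=H^k(\pi,\Z)\oplus H^{k-r}(\pi,\Z)^2=0$. The Borel construction is $B\pi\times K(\Z,r)^2$. The product of the top class of $B\pi$ and the two fundamental classes has degree $k$ and infinite order.
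\end{proof}

\subsection{The optimal exponents}

\begin{theorem}\label{main}
Let $2\le r\le n$, $m\ge1$ and $k=n+m$. Let $\cC$ range over the almost free $n$-crossed complexes with $\pi_j\cC=0$ for $1<j<r$, and $A$ over the $\pi_1\cC$-modules.
\begin{enumerate}
\item If $k\le2r$, or if $\cC$ is split, then $e(k-r-1)$ annihilates $\ker\theta^m$. In every degree, if $t\tau=0$ with $t\ge1$, then $t^{k-r+1}e(k-r-1)$ annihilates $\ker\theta^m$.
\item If $k<2r$, then $e(k-r)$ annihilates $\coker\theta^m$.
\item For some split $\cC$ and some $A$, the kernel has an element of order $e(k-r-1)$. If $k<2r$, then for some split $\cC$ and some $A$, the cokernel has an element of order $e(k-r)$.
\item If $k>2r$, the kernel can have an element of infinite order. If $k\ge2r$, so can the cokernel, even for split $\cC$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{les}, the kernel is a quotient of $[J^2,A[k-1]]$ and the cokernel is a subgroup of $[J^2,A[k]]$. So Proposition \ref{stable} gives (2) and the case $k\le2r$ of (1).

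Suppose $t\tau=0$, and take $i=\lfloor(k-r+1)/2\rfloor$. Then $L=e(k-r-1)$ and $r+2i>k-1$. Let $z\in\Ext^k(E,A)$ satisfy $zc=0$. Then $z\bar c\in\Ext^k(\Z[T]/J^{i+1},A)$ comes from $\Ext^{k-1}(J^{i+1},A)$, which is zero by Lemma \ref{conn}. Proposition \ref{section} gives $t^{2i}Lz=z\bar c\lambda=0$. As $2i\le k-r+1$, this proves the rest of (1), the split case being $t=1$.

The complexes in Propositions \ref{kerex}, \ref{cokex} and \ref{infinite} have homology in degrees $0$ and $r$ only. By Lemma \ref{realize} they are realized by almost free $n$-crossed complexes for every $n\ge r$. Proposition \ref{ident} now gives (3) and (4).
\end{proof}

For $t>1$ we do not claim that the power of $t$ in (1) is the least possible. The theorem shows that $\theta^m$ is injective for all $\cC$ and $A$ exactly when $k\le r+2$, and bijective for all of them exactly when $k=r+1$. The case $m=r=2$ is that of the Postnikov invariants.

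\begin{corollary}
Let $\cF$ be a free crossed complex and $n\ge2$. If $n=2$, or if $P_n\cF$ is split, the topological invariant in $H^{n+2}(BP_n\cF,\pi_{n+1}\cF)$ determines the algebraic invariant $k_{n+1}$ up to an element of order dividing $\lcm(1,\dots,\lfloor(n+1)/2\rfloor)$. This number is optimal. For $n\ge3$ and general $P_n\cF$, the ambiguity can have infinite order.
\end{corollary}

\subsection{Recovering a crossed complex from its classifying space}

A homotopy equivalence of classifying spaces need not come from a map of crossed complexes, so the next result requires more than the injectivity of $\theta^2$.

\begin{theorem}\label{rigid}
Let $2\le r\le N$, and let $\cC$ be a reduced crossed complex with $\pi_j\cC=0$ for $1<j<r$ and for $j>N$. Assume that
\begin{enumerate}
\item[\rm(a)] every prime $p$ with $2p-2\le N-r$ acts invertibly on $\pi_j\cC$ for all $j\ge2$;
\item[\rm(b)] $N<2r$, or $\cC$ is split.
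\end{enumerate}
Then every crossed complex $\cC'$ with $B\cC'\simeq B\cC$ is weakly equivalent to $\cC$. In particular this holds for every $\cC$ with $\pi_j\cC=0$ for $j>3$.
\end{theorem}

\begin{proof}
We may take both complexes reduced and free. A homotopy equivalence $f:B\cC\to B\cC'$ identifies the fundamental groups. By Lemma \ref{model} it gives a morphism
$$y:\Z[T]\cong\Z[T']\xrightarrow{\ c'\ }E'$$
in the derived category, which is the identity on $H_0$. If $h$ is the Hurewicz map of $T$, then $c_*h=1$ and $y_*h=f_*$ on $\pi_jT=H_jE$, for $j\ge2$. Put $i=\lfloor(N-r)/2\rfloor+1$, so that $L=e(N-r)$. We construct $g\in[E,E']$ inducing $L$ on $H_0$ and $Lf_*$ on $H_j$ for $j\ge2$.

If $N<2r$, then $Ly$ vanishes on $J^2$ by Proposition \ref{stable}. So $Ly=gc$ for some $g$, and this $g$ has the required effect.

If $\cC$ is split, use Proposition \ref{section} with $t=1$, and identify $T$ with $V$ by means of $w$. Since $r+2i>N$, the morphism $y$ factors through some $\bar y:\Z[T]/J^{i+1}\to E'$. Put $g=\bar y\lambda$, which induces $L$ on $H_0$. The map $h$ is induced by $v\mapsto\xi_v$. By \eqref{product}, the pointed map $v\mapsto L\xi_v-\ell(v)$ factors through the diagonal $V\to V\wedge V$. This diagonal is zero on homotopy groups, because the reduced diagonal of a sphere of positive dimension is null. So $g$ induces $Ly_*h=Lf_*$ on $H_j$ for $j\ge2$.

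In both cases $g$ induces a morphism of truncation triangles, that is, a morphism $g_V:V\to V'$ with $g_V[1]\tau=L\tau'$. The primes dividing $L$ are those in (a). Hence $L$ is an automorphism of $V'$, and $L^{-1}g_V$ is an isomorphism carrying $\tau$ to $\tau'$. So $E\cong E'$, and Lemma \ref{realize}(2) applies. The last assertion is the case $r=2$, $N=3$.
\end{proof}

\begin{theorem}\label{nonrigid}
For all $r$ and $N$, Theorem \ref{rigid} becomes false if any one prime is left out of {\rm(a)}. For all $N\ge2r$ it becomes false if {\rm(b)} is dropped. Moreover, there are infinitely many pairwise inequivalent crossed complexes with homotopy equivalent classifying spaces whose nontrivial homotopy groups are $\pi_1=\Z^3$, $\pi_2=\Z^2$ and $\pi_4=\Z$.
\end{theorem}

\begin{proof}
Let $D$ be an admissible complex of free modules with homology in degrees $0$ and $r$, where $r<N$. Let $x:D\to A[N+1]$ be a chain map with $xc=0$ in the derived category. Realize its fibre $D_x$ by a free crossed complex $\cC_x$. The simplicial set $T_x$ is the pullback along $T\to K(A,N+1)$ of the path fibration. Passing to Borel constructions, $B\cC_x$ is the total space of a $K(A,N)$-fibration with Postnikov class $xc=0$. Hence $B\cC_x\simeq B\cC_0$.

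On the other hand, $x$ is the last $k$-invariant of the complex $D_x$. By Lemma \ref{realize}(2), an equivalence $\cC_x\simeq\cC_{x'}$ gives an automorphism of the group $\Ext^{N+1}(D,A)$ carrying $x$ to $x'$. In particular $\cC_x\not\simeq\cC_0$ if the class of $x$ is nonzero.

If $2p-2\le N-r$, take the class $x_p$ from the proof of Proposition \ref{kerex}, with $k=N+1$, and localize $M_p$ at $p$. The class stays nonzero and in the kernel: the coefficients are $p$-local, and $M_p[r]$ and $I(M_p[r])$ change by $p$-local equivalences. Then $\cC_0$ is split, and all primes other than $p$ act invertibly on its higher homotopy groups.

If $N\ge2r$, take the kernel class of Proposition \ref{infinite} with $k=N+1$, using $\Q$ in place of $\Z$ in positive degrees. The same proof applies, and $\cC_0$ satisfies (a).

Finally, take the integral class $x$ of that proposition with $r=2$ and $k=5$. It has infinite order in a finitely generated abelian group. The classes $x,2x,3x,\dots$ have different divisibilities modulo torsion, so no automorphism carries one to another. The complexes $\cC_x,\cC_{2x},\cC_{3x},\dots$ are therefore pairwise inequivalent.
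\end{proof}

\appendix
\section{Mac Lane Homology and General Linear Groups}

Let $\mathbf P$ be the category of the groups $\Z^a$, $a\ge0$. Its Hochschild complex with coefficients in $\Hom$ has terms
$$C_j(\mathbf P)=\bigoplus_{X_0\to\cdots\to X_j}\Hom(X_j,X_0).$$
Its homology is the Mac Lane homology, or topological Hochschild homology, of $\Z$ \cite{JP,PW}. The summands indexed by strings of automorphisms of $\Z^a$ form a subcomplex. This subcomplex computes $H_*(GL_a(\Z),\mathrm{End}(\Z^a))$, for the conjugation action. We use two known results.

\begin{theorem}\label{cited}
{\rm(1)} $H_{2q-1}C(\mathbf P)\cong\Z/q$ for all $q\ge1$.

{\rm(2)} Every homology class of $C(\mathbf P)$ comes from $H_*(GL_a(\Z),\mathrm{End}(\Z^a))$ for some $a$.
\end{theorem}

Part (1) is due to B\"okstedt; Franjou and Pirashvili \cite{FP98} gave an algebraic proof. Part (2) is a consequence of the identification of stable $K$-theory with Mac Lane homology, due to Dundas and McCarthy \cite{DM}. In the form proved by Scorichenko \cite{FP03,Dj}, the natural map
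$$\mathop{\rm colim}_aH_*(GL_a(\Z),\mathrm{End}(\Z^a))\longrightarrow HH_*(GL_\infty(\Z)\times\mathbf P,\Hom)$$
is an isomorphism, where $GL_\infty(\Z)$ acts trivially on the right. The right side projects onto $H_*C(\mathbf P)$.

\begin{proposition}\label{universal}
For every $q\ge2$ there is an $a$ such that, for $\pi=GL_a(\Z)$, $M=\Z^a$ and all $r\ge2$, the group $\Ker^{r+2q-1}(M[r],M/q)$ has an element of order $q$.
\end{proposition}

\begin{proof}
We work in the abelian category of all functors from $\mathbf P$ to abelian groups. Let ${\rm Id}$ be the inclusion functor. The functors $\Z[\Hom(Y,-)]$, $Y\in\mathbf P$, are projective by the Yoneda lemma. So the bar construction
$$X\longmapsto\bigoplus_{X_0\to\cdots\to X_j\to X}X_0$$
is a projective resolution of ${\rm Id}$. Hence $\Ext^*({\rm Id},{\rm Id}/q)$ is computed by the cochain groups $\prod_{X_0\to\cdots\to X_j}\Hom(X_0,X_j/q)$. The trace pairing identifies this cochain complex with $\Hom(C(\mathbf P),\Z/q)$.

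Since $C(\mathbf P)$ is free abelian, Theorem \ref{cited}(1) and universal coefficients give a class $\kappa\in\Ext^{2q-1}({\rm Id},{\rm Id}/q)$ that takes the value $1$ on some homology class. Choose $a$ for that homology class by Theorem \ref{cited}(2). Evaluation at $M=\Z^a$ is an exact functor to $\pi$-modules, and on bar cochains it is restriction to strings of automorphisms of $M$. So the image $x\in\Ext^{2q-1}_{\Z\pi}(M,M/q)$ of $\kappa$ still takes the value $1$ on a homology class. As $qx=0$, its order is $q$.

It remains to show that $xc_{M[r]}=0$. Let $K$ be the simplicial group corresponding to $\Z[r]$, so that each $K_s$ is free of finite rank. The map $c_{X[r]}$ is the restriction of a map $\Z[X\otimes K]\to X[r]$ natural in $X\in\mathbf P$. Its source is a non-negative complex of projective functors, because $\Z[X\otimes K_s]=\Z[\Hom(K_s^\vee,X)]$. By the Yoneda lemma, its complex of maps to ${\rm Id}/q$ is $\Hom(K,\Z/q)$, which has cohomology in degree $r$ only. So in the derived category of functors the composite
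$$\Z[-\otimes K]\longrightarrow{\rm Id}[r]\xrightarrow{\ \kappa\ }({\rm Id}/q)[r+2q-1]$$
is zero. Evaluating at $M$ gives $xc_{M[r]}=0$.
\end{proof}

\end{document}
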